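\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\def\R{{\mathbb R}}
\def\pa{{\partial}}
\def\N{{\cal N}}
\def\K{{\cal K}}
\def\W{{\cal W}}

\title{Uniqueness for the inverse backscattering problem for potentials with a jump across a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take two real potentials that are smooth on the closed unit ball of $\R^3$ and zero outside it, one of them having a nowhere vanishing jump, of any finite order, across the boundary. We prove that they coincide if they have the same backscattering data and agree in some neighborhood of the center. Nothing else is assumed about the potentials or their difference. We also prove that \emph{every} smooth compactly supported real potential is determined by the backscattering data measured with one known homogeneous ball, however small and weak, placed beside it. The proofs use the echoes of rays that are reflected many times inside the sphere.
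\end{abstract}

\section{Introduction}

\subsection{Goal}

Write $B$ for the closed unit ball of $\R^3$ and $S$ for its boundary. Let $q$ be real, bounded and compactly supported. For $k>0$ and $\omega\in S$, the plane wave $u_0=e^{ikx\cdot\omega}$ produces the total wave $u$, which solves
\begin{equation}\label{LS}
u=u_0-R_0(qu),\qquad R_0 v(x)=\int\frac{e^{ik|x-y|}}{4\pi|x-y|}\,v(y)\,dy .
\end{equation}
The backscattering amplitude is
\[
A_q(k,\omega)=\int q\,u\,u_0\,dx ,
\]
which is $-4\pi$ times the far field of $u-u_0$ in the direction $-\omega$. Knowing $A_q$ amounts to knowing the time domain backscattering data of [RU14] for all delays. The inverse backscattering problem asks whether $A_q$ determines $q$.

The known uniqueness theorems require the potentials to be small or generic, or restrict their difference throughout its support, by a sign condition or by a bound on its angular derivatives. We show that a reflecting sphere makes these restrictions unnecessary. The sphere may be the boundary of the unknown medium or a small object placed next to it.

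\subsection{The problems and the results}

We say that $q$ has a \emph{jump of order $\nu$ across $S$}, where $\nu\ge0$ is an integer, if there are real $q^\pm\in C_c^\infty(\R^3)$ such that $q=q^-$ on $B$, $q=q^+$ off $B$, and
\[
q^--q^+=(1-|x|)^\nu f(x)\quad\text{near } S,
\]
with $f$ smooth and nowhere zero on $S$. The basic example, with $\nu=0$, is a function in $C^\infty(B)$ with no zeros on $S$, extended by zero.

Fix $\omega\in S$. Let $\eta$ range over the unit circle orthogonal to $\omega$, with normalized measure $d\eta$. For $0<\alpha\le\pi$ put $b=\cos(\alpha/2)$, $\sigma=\sin(\alpha/2)$ and
\[
n(t)=\cos t\,\eta+\sin t\,\omega,\qquad
\ell_j(s)=b\,n(j\alpha)+s\,n'(j\alpha),\qquad
x_j=n\big((j-\tfrac12)\alpha\big).
\]
The line $\ell_j$ meets $S$ at $\ell_j(-\sigma)=x_j$ and $\ell_j(\sigma)=x_{j+1}$. Let $\gamma_m$ be the broken ray that arrives along $\ell_0$, enters $B$ at $x_0$, is reflected at $x_1,\dots,x_m$, and leaves at $x_{m+1}$ along $\ell_m$. It returns in the direction $-\omega$ exactly when $m\alpha\equiv\pi \pmod{2\pi}$. For $\alpha<\pi$ the returning rays form a circle, parametrized by $\eta$; in optics they are called glory rays.

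Call $\alpha\in(0,\pi)$ \emph{dyadic} if it is an odd multiple of $\pi/d$, where $d\ge4$ is a power of $2$. For such $\alpha$, the ray $\gamma_m$ returns exactly when $m$ is an odd multiple of $d$. Our first theorem isolates the resulting echo.

\begin{theorem}[The glory echoes]\label{thm:echo}
Let $q_1$ have a jump of order $\nu$ across $S$, and let $q_2=q_1+p$, where $p\in C_c^\infty(\R^3)$ is real and vanishes to infinite order on $S$. Fix $\omega\in S$, a dyadic $\alpha$ and an odd multiple $m$ of $d$. Put $\tau=2m\sigma$, $\mu=m(\nu+2)+\frac12$ and
\[
I_m=\int \prod_{j=1}^m f(x_j)\,\Big(\int_{\gamma_m}p\,ds\Big)\,d\eta .
\]
Then, as $k\to\infty$,
\begin{equation}\label{echo}
A_{q_2}(k,\omega)-A_{q_1}(k,\omega)=c\,I_m\,k^{-\mu}e^{ik\tau}+E(k)+O(k^{-\mu-1}).
\end{equation}
Here $c\ne0$, and $E$ is a finite sum of real powers of $k$ times Fourier transforms of finite measures on $\R$ whose supports are compact and do not contain $\tau$. In particular, $A_{q_1}=A_{q_2}$ implies $I_m=0$.
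\end{theorem}

The main result is the following.

\begin{theorem}[Uniqueness for potentials with a jump]\label{thm:main}
Let $q_1,q_2\in C^\infty(B)$ be real and extended by zero. Suppose that $q_1$ has a jump of some order across $S$ and that $A_{q_1}=A_{q_2}$.
\begin{enumerate}
\item[(a)] If $q_2-q_1$ vanishes near the origin, or more generally equals a polynomial near the origin, then $q_1=q_2$.
\item[(b)] If $f(-x)=f(x)$ on $S$, then $q_2-q_1$ is odd. In particular, $q_1=q_2$ if both potentials are even.
\end{enumerate}
\end{theorem}

So $A_q$ and the germ of $q$ at a single point determine $q$. No change of $q$ supported away from that point, of any size or shape, is invisible. The potentials that are polynomial near the origin are dense in $C^\infty(B)$, so (a) also gives an explicit dense class on which no prior values are needed.

The method has consequences for potentials without a jump. Let ${\cal C}$ be the Fr\'echet space of real smooth functions on $\R^3$ supported in $B$, which is the class considered in [RU14].

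\begin{theorem}[Uniqueness for smooth potentials]\label{thm:smooth}\
\begin{enumerate}
\item[(a)] Let $q_0$ be a nonzero real multiple of the indicator function of a closed ball disjoint from $B$. Then $q\mapsto A_{q_0+q}$ is injective on all of ${\cal C}$.
\item[(b)] Let ${\cal F}\subset{\cal C}$ be a countable union of compact sets, each element of which is a polynomial near the origin. Then, for all $q_0$ in a dense $G_\delta$ subset of ${\cal C}$, the map $q\mapsto A_q$ is injective on $q_0+{\cal F}$.
\end{enumerate}
\end{theorem}

In (a) the data still depend on only three variables. In (b) one may take for ${\cal F}$ all elements of ${\cal C}$ that lie in some Gevrey class and are polynomial near the origin. Backscattering is then globally injective on a dense affine subspace of ${\cal C}$.

We use the following standard facts; see [DZ19, Chapter 3] and [CK13, Chapter 8]. Equation (\ref{LS}) is uniquely solvable for $k>0$. The amplitude is real analytic in $\omega$, extends meromorphically to $k\in{\mathbb C}$, and for fixed $k>0$ depends continuously on real $q\in L^\infty(B)$. Finally, $\|R_0\|_{L^2(K)\to L^2(K)}\le C_K/k$ for every compact set $K$. By analyticity, all our results hold with data on an open set of directions and an interval of frequencies.

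The proof of Theorem \ref{thm:main} has three steps. An arithmetic property of dyadic angles keeps the echo at time $\tau$ apart from all the others, which gives Theorem \ref{thm:echo}. The weight $\prod f(x_j)$ is an arbitrary smooth function raised, in effect, to a high power, and we remove that power by extrapolating in $m$. We then let $\alpha\to\pi$ and find that the X-ray transform of $q_2-q_1$ vanishes to infinite order at the lines through the origin.

\emph{We do not settle whether $q\mapsto A_q$ is injective on ${\cal C}$. Nor do we know whether the hypothesis at the origin in Theorem \ref{thm:main}(a) can be dropped.}

\subsection{History}

Eskin and Ralston [ER89] proved that the backscattering map is a local isomorphism on a dense open set of potentials. Related local and generic results are in [St92] and [MU08]. Stefanov [St90] proved uniqueness when $q_1\le q_2$. Rakesh and Uhlmann [RU14] proved it when the angular derivatives of $q_1-q_2$ are controlled, on each sphere, by $q_1-q_2$ itself; they also identify a gap in a published claim of general uniqueness. Their theorem uses only early times and ours use arbitrarily late times, so neither contains the other.

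More recently, Hu, Zhang, Zheng and Zou [HZZZ26] recovered a convex support when the potential has one sign near its edge. Guo and Liu [GL26] obtained uniqueness for acoustic contrasts that differ by an affine function. For the companion fixed angle problem, Rakesh and Salo [RS20] showed that two opposite incident waves suffice.

The work closest to ours concerns conormal potentials. Greenleaf and Uhlmann [GU93] recovered the singular surface and the principal symbol from backscattering data. Joshi [Jo98] recovered the whole singularity, that is, the potential modulo smooth functions. See [RV05] and [Me19] for more general singularities. Theorem \ref{thm:main} recovers the smooth part that these results leave undetermined.

Several ingredients come from elsewhere. The expansion in internal reflections and the glory are classical for a homogeneous sphere [Nu69]. Broken ray transforms enter inverse problems in [Es04], and are studied in the disc and the ball in [Il13] and [dHI17]. The latter paper shows that periodic broken rays in the ball determine the even part of a function; our rays are not periodic and also see the odd part. Zelditch [Ze09] exploits the dependence of wave invariants on the number of iterations of an orbit. The moment argument in Proposition \ref{prop:moments}(c) is a variant of one of Ilmavirta and M\"onkk\"onen [IM20]. The imaginary frequency argument in subsection \ref{sub:first} is of the kind used in [HZZZ26], and reference balls have been used for phaseless data [ZG18].

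\section{Proof of Theorem \ref{thm:echo}}

In this section $\alpha_0$ denotes the given dyadic angle, $b_0=\cos(\alpha_0/2)$, and $\alpha$ is a variable. Let $q$ be either of $q_1,q_2$, with $q_2^\pm=q_1^\pm+p$. Fix an integer $N\ge\mu+1$. Choose $R>1$ so that $q_1^\pm$ and $p$ are supported in $|x|<R$, and a radially nonincreasing smooth $\chi$ equal to $1$ for $|x|\le R$ and to $0$ for $|x|\ge R+1$.

Put $L_V=-\Delta+V-k^2$. A function is \emph{negligible} if it is $O(k^{-\infty})$ locally uniformly, together with all its derivatives. \emph{Amplitudes} are smooth functions with asymptotic expansions in decreasing integer powers of $k$.

\subsection{Splitting the amplitude}

Fix an integer $J>m$ with $2J\ge N+3$. Since $d$ is even, $x_j\cdot\eta=\cos((j-\frac12)\alpha)$ is nonzero at $\alpha_0$ for every $j$. Hence there is an open interval ${\cal I}\subset(0,\pi)$ containing $\alpha_0$ such that, for $\alpha\in{\cal I}$ and $0\le j\le J+1$:
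\begin{itemize}
\item $x_j\cdot\eta\neq0$;
\item $j\alpha\equiv\pi\pmod{2\pi}$ only if $\alpha=\alpha_0$ and $j$ is an odd multiple of $d$;
\item if $j$ is an odd multiple of $d$, then $\ell_j(s)\cdot\eta\ne0$ for $|s|\le R+1$.
\end{itemize}

By solving the transport equations, construct $u_*=u_0\,a_*$ with $L_0u_*$ negligible. On the plane $x\cdot\omega=-R-2$ we take $a_*$ to be a smooth function of the distance to the axis $\R\omega$, equal to $1$ near $b_0$ and supported in $\{\cos(\alpha/2):\alpha\in{\cal I}\}$. Then $a_*=1$ near the whole cylinder $Z$ of radius $b_0$ about the axis. We write
\begin{equation}\label{split}
A_q=\int q\,u\,(u_0-u_*)\,dx+\int q\,u\,u_*\,dx .
\end{equation}

\subsection{The other rays}\label{sub:other}

We show that the first integral in (\ref{split}) has the form $E(k)+O(k^{-N})$. By the bound on $R_0$, we have $u=\sum_{i<N}(-R_0q)^iu_0+O(k^{-N})$ in $L^2_{\rm loc}$. Expand $1-a_*$ as well. Up to $O(k^{-N})$, the integral is then a finite linear combination of powers of $k$ times integrals $\int e^{ik\Phi}\Psi\,dy_1\cdots dy_r$, where
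\[
\Phi=\omega\cdot y_1+\sum_{i=1}^{r-1}|y_{i+1}-y_i|+\omega\cdot y_r,\qquad
\Psi=\frac{a(y_1)\prod_{i=1}^r q(y_i)}{\prod_{i=1}^{r-1}|y_{i+1}-y_i|},
\]
and $a$ is smooth and vanishes near $Z$.

Fix a configuration $y^0=(y_1^0,\dots,y_r^0)$. Group its indices into maximal runs of equal consecutive points, located at $z_1,\dots,z_w$. Put $\theta_0=\omega$, $\theta_w=-\omega$ and $\theta_i=(z_{i+1}-z_i)/|z_{i+1}-z_i|$ for $0<i<w$. Consider vector fields $X$ that move all the points of the $i$th run by one infinitesimal rigid motion and fix the other points. We allow translations if $z_i\notin S$, and rotations about the origin if $z_i\in S$.

Such an $X$ is divergence free and preserves the distances within the run, and it does not differentiate $q$ across $S$. So $X\Phi$ is smooth near $y^0$, and $X^j\Psi$ is integrable near $y^0$ for every $j$. Moreover
\[
X\Phi(y^0)=v\cdot(\theta_{i-1}-\theta_i),
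\]
where $v$ is the velocity at $z_i$. If this is nonzero for some $X$, repeated integration by parts shows that a smooth cutoff to a small neighborhood of $y^0$ makes the integral $O(k^{-\infty})$. Otherwise, call $y^0$ \emph{stationary}.

For stationary $y^0$ we have $\theta_i=\theta_{i-1}$ when $z_i\notin S$, and $\theta_i-\theta_{i-1}\in\R z_i$ when $z_i\in S$. Thus the points lie, in order, on a ray which arrives in the direction $\omega$, turns only by specular reflection on $S$, and leaves in the direction $-\omega$. A ray that leaves $B$ never meets it again, so there are two possibilities:
\begin{itemize}
\item one reflection from outside, at $-\omega$, in which case $\Phi(y^0)=-2$;
\item a ray $\gamma_{m'}$ with angle $\alpha'\in(0,\pi]$ and $m'\alpha'\equiv\pi\pmod{2\pi}$, in which case $\Phi(y^0)=2m'\sin(\alpha'/2)$.
\end{itemize}
By Lemma \ref{lem:times} of the Appendix, $\Phi(y^0)=\tau$ forces the second case with $\alpha'=\alpha_0$. But $y^0_1$ lies on the incoming line, so then $y_1^0\in Z$ and $y^0\notin{\rm supp}\,\Psi$.

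Hence the compact set $\{\Phi=\tau\}\cap{\rm supp}\,\Psi$ contains no stationary point. A partition of unity gives $\Psi=\Psi'+\Psi''$, where $\Psi'$ contributes $O(k^{-\infty})$ and $\Phi\ne\tau$ on the support of $\Psi''$. The integral with $\Psi''$ is the Fourier transform of the image of the measure $\Psi''dy$ under $\Phi$. This proves the claim.

\subsection{An approximate solution}

We recall two facts from geometrical optics; see [Du74, \S1] and [GS77].

\medskip\noindent\emph{Waves at the sphere.} Let $\psi$ be real and smooth on an open subset of $S$, with $|\nabla_S\psi|<1$, and put $\sigma=(1-|\nabla_S\psi|^2)^{1/2}$. Given a smooth $V$ and an amplitude $a$, there are nearby waves $e^{ik\phi_\pm}a_\pm$, annihilated by $L_V$ up to negligible terms, with $\phi_\pm=\psi$, $\pa_r\phi_\pm=\pm\sigma$ and $a_\pm=a$ on $S$. Their radial derivatives on $S$ are $e^{ik\psi}\N^V_\pm a$. Here $\N_\pm^V$ is a formal series of differential operators, with leading term $\pm ik\sigma$, and it depends on $V$ only through the Taylor series of $V$ on $S$.

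\medskip\noindent\emph{Passage through caustics.} Such a wave, with amplitude supported on a compact set of rays, continues along bounded segments of these rays as an oscillatory function associated with the Lagrangian manifold they sweep out. The continuation solves the equation up to negligible terms, except at the ends of the segments. Away from caustics it again has the form $e^{ik\phi}a$. For any oscillatory function $v$ associated with this manifold, the principal symbol of $L_Vv$ is $-2ik$ times the Lie derivative, along the unit speed rays, of the principal symbol of $v$.

\medskip
The second fact has two consequences. First, along a ray the leading amplitude is multiplied by a power of $i$ and by the inverse square root of a ratio of Jacobians; neither depends on $V$. Second, suppose that $v$ and $v'$ are such solutions for $V$ and $V+p$, with the same principal symbol. Then $L_{V+p}(v'-v)=-pv$ up to negligible terms. So if the principal symbol of $v'-v$ is $P/(2ik)$ times that of $v$ at the start of a ray, this remains true along the ray with
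\begin{equation}\label{dP}
dP/ds=p .
\end{equation}

A wave arriving at $S$ from inside with amplitude $a$ produces a reflected wave with amplitude $a'$ and a transmitted wave with amplitude $a+a'$. The radial derivatives match if
\[
(\N_+^{q^+}-\N_-^{q^-})\,a'=(\N_+^{q^-}-\N_+^{q^+})\,a .
\]
The operator on the left has leading term $2ik\sigma$, so this determines $a'$. By Lemma \ref{lem:refl} of the Appendix,
\begin{equation}\label{refl}
a'=\frac{\nu!\,f}{(2ik\sigma)^{\nu+2}}\,a+\text{lower order terms}.
\end{equation}
A wave arriving from outside is treated in the same way, and is transmitted with unchanged leading amplitude. Since $p$ is flat on $S$, \emph{all these boundary operations are the same for $q_1$ and $q_2$}.

We apply this to the rays $\ell_j$ with $\alpha\in{\cal I}$. On $\ell_j$ the phase is $\phi=s+2j\sin(\alpha/2)$. The Jacobian of $(\alpha,\eta,s)\mapsto\ell_j(s)$ has absolute value proportional to
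\[
|js+\tfrac12\sigma|\;|\ell_j(s)\cdot\eta| .
\]
By the choice of ${\cal I}$, there are no caustics at $s=\pm\sigma$. When $j$ is an odd multiple of $d$, there are also none for $\sigma\le s\le R+1$.

Begin with the solution for $q^+$ that equals $u_*$ on the plane $x\cdot\omega=-R-2$, and follow it to $x_0$. There it produces an externally reflected wave and an interior wave $v_0$. For $j=0,\dots,J-1$, follow $v_j$ along $\ell_j$ with the potential $q^-$. At $x_{j+1}$ it produces the next interior wave $v_{j+1}$ and an exterior wave $w_j$. Each wave is cut off just after it crosses to the side of $S$ on which it is not used, or beyond the support of $\chi$.

Let $U$ be $v_0+\dots+v_J$ in $B$, and the sum of all the exterior waves off $B$. Then $L_qU$ is negligible on each side of $S$, within the support of $\chi$. The Cauchy data of $U$ match across $S$ up to negligible terms, except where $v_J$ ends. By (\ref{refl}), the mismatch there is $O(k^{1-2J})$.

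Let $j$ be an odd multiple of $d$. Outside $B$ and for $\alpha$ near $\alpha_0$, the leading amplitude of $w_j$ is
\begin{equation}\label{lead}
k^{-j(\nu+2)}\,C_j(\alpha,s)\prod_{i=1}^jf(x_i).
\end{equation}
Here $C_j$ is nonzero, has constant argument, and is independent of $\eta$ by rotational symmetry. It is the same for both potentials. By (\ref{dP}) and induction on the reflections, the difference between the waves $w_j$ for $q_2$ and for $q_1$ has, for $|x|\ge R$, leading amplitude
\begin{equation}\label{diff}
\frac1{2ik}\Big(\int_{\gamma_j}p\,ds\Big)\;k^{-j(\nu+2)}\,C_j(\alpha,s)\prod_{i=1}^jf(x_i).
\end{equation}

\subsection{The echo}

Put $\W(v,w)=\int\nabla\chi\cdot(v\nabla w-w\nabla v)\,dx$. Locally $u=O(1)$ in $L^2$ and $u=O(k^2)$ in $H^2$. So Green's formula gives
\[
\int q\,u\,u_*\,dx=\W(u,u_*)+O(k^{-\infty}),\qquad \W(u,U)=O(k^{3-2J})=O(k^{-N}).
\]
Hence the second integral in (\ref{split}) equals $-\W(u,U-u_*)+O(k^{-N})$.

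On the support of $\nabla\chi$, the incoming parts of $U$ and $u_*$ cancel. So $U-u_*$ is a sum of oscillatory functions carried by rays whose directions $\xi$ satisfy $x\cdot\xi>0$. By (\ref{LS}), $u-u_0$ is there a superposition of the waves $e^{ik|x-y|}/|x-y|$ with $y\in{\rm supp}\,q$, and $x\cdot\nabla_x|x-y|>0$. The two directions never add up to zero. Therefore $\W(u-u_0,U-u_*)=O(k^{-\infty})$, by nonstationary phase.

For the same reason, only waves containing the direction $-\omega$ contribute to $\W(u_0,U-u_*)$. These are the $w_j$ with $j$ an odd multiple of $d$, and only $\alpha$ near $\alpha_0$ matters. In the coordinates $(\alpha,\eta,s)$, the phase of $\W(u_0,w_j)$ is
\[
\phi+x\cdot\omega=s+2j\sin(\alpha/2)+b\sin j\alpha+s\cos j\alpha .
\]
At $\alpha_0$ its value is $2j\sigma$, its $\alpha$ derivative is zero, and its second $\alpha$ derivative is $j(js+\frac12\sigma)>0$. Stationary phase in $\alpha$ expands $\W(u_0,w_j)$ as $e^{2ikj\sigma}$ times a series of powers of $k$. For $j\ne m$ these terms belong to $E(k)$, up to $O(k^{-N})$.

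For $j=m$, subtract the contributions of the two potentials. The gradient in $\W$ supplies the factor $ik\nabla\chi\cdot(\nabla\phi-\omega)$, which equals $2ik\,\pa_s\chi$ at $\alpha_0$. Stationary phase supplies $k^{-1/2}$. By (\ref{diff}), the result is $c\,I_mk^{-\mu}e^{ik\tau}+O(k^{-\mu-1})$. The constant $c$ is the integral in $s$ of $\pa_s\chi\le0$ against a nonvanishing function of constant argument, so $c\ne0$. With subsection \ref{sub:other}, this proves (\ref{echo}).

Finally, take $\vartheta\in C_c^\infty(1,2)$ with integral $1$. Multiply (\ref{echo}) by $\lambda^{-1}\vartheta(k/\lambda)k^\mu e^{-ik\tau}$, integrate in $k$, and let $\lambda\to\infty$. The contribution of $E$ is $O(\lambda^{-\infty})$, so the right side tends to $cI_m$. Thus $A_{q_1}=A_{q_2}$ implies $I_m=0$. \qed

\section{An identity without the growing weight}

For $p\in C_c^\infty(\R^3)$ and $b,t\in\R$, define
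\[
F(b,t)=\int_\R p\big(b\,n(t)+s\,n'(t)\big)\,ds .
\]
This is a smooth function of $b,t,\omega,\eta$. Let $F^e$ and $F^o$ be the same transforms of the even and odd parts of $p$. Each of the substitutions $t\to t+\pi$ and $b\to-b$ preserves $F^e$ and changes the sign of $F^o$.

Put $\beta(t)=\log|f(n(t))|$. Write $\beta=\beta^e+\beta^o$, where $\beta^e(t+\pi)=\beta^e(t)$ and $\beta^o(t+\pi)=-\beta^o(t)$.

\begin{proposition}\label{prop:identity}
In the setting of Theorem \ref{thm:echo}, suppose that $p$ is supported in $B$ and $A_{q_1}=A_{q_2}$. Then, for every $\omega$ and every dyadic $\alpha$, with $b=\cos(\alpha/2)$,
\begin{equation}\label{iden}
\int\rho\,G\,d\eta=0,
\end{equation}
where
\[
\rho=\exp\sum_{j=1}^d\beta^o\big((j-\tfrac12)\alpha\big),\qquad
G=F^e(b,0)+\sum_{j=0}^dF^o(b,j\alpha).
\]
\end{proposition}

\begin{proof}
Let $m=Md$ with $M$ odd. Since $d\alpha$ is an odd multiple of $\pi$, shifting $j$ by $d$ preserves the even terms and reverses the sign of the odd ones. Also $f$ has one sign on $S$, and $m$ is even. Therefore
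\[
\prod_{j=1}^mf(x_j)=\rho\,W^M,\qquad \int_{\gamma_m}p\,ds=\sum_{j=0}^mF(b,j\alpha)=G+MH,
\]
where $W=\exp\sum_{j=1}^d\beta^e((j-\frac12)\alpha)$ and $H=\sum_{j=1}^dF^e(b,j\alpha)$. By Theorem \ref{thm:echo} and linearity,
\[
\int\rho\,\big(Q(W)\,G+WQ'(W)\,H\big)\,d\eta=0
\]
for every odd polynomial $Q$. The values of $W$ lie in a compact subinterval of $(0,\infty)$, on which the odd polynomials are dense in $C^1$. Let $Q\to1$ in $C^1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The Taylor coefficients of the X-ray transform}

Put $F_j(t)=\pa_b^jF(0,t)/j!$ and
\[
T_jp(\omega,\eta)=F_j(0)=\frac1{j!}\int_\R\big((\eta\cdot\nabla)^jp\big)(s\omega)\,ds .
\]
Then $F_j(t)=T_jp(n'(t),n(t))$. Define
\[
\K_jp(\omega)=\int F_j(0)\,d\eta\quad(j\text{ even}),\qquad
\K_jp(\omega)=\int F_j'(0)\,d\eta\quad(j\text{ odd}).
\]
Only the part of $p$ with the parity of $j$ contributes to $F_j$, and $\K_jp(-\omega)=(-1)^j\K_jp(\omega)$.

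Expand $p$ in an orthonormal basis of spherical harmonics. Each \emph{component} $g(|x|)Y(x/|x|)$, written $gY$, belongs to $C_c^\infty(\R^3)$, and the series converges in $C^\infty$.

\begin{proposition}\label{prop:moments}
Let $p\in C_c^\infty(\R^3)$ and let $Y$ have degree $l$.
\begin{enumerate}
\item[(a)] $\K_j(gY)$ is a multiple of $Y$. If $j\equiv l\pmod 2$ and $g$ vanishes near $0$, then
\[
\K_j(gY)=c_{l,j}\Big(\int_0^\infty g(r)\,r^{-j}\,dr\Big)Y,\qquad c_{l,j}\ne0 .
\]
\item[(b)] If $\K_jp=0$, then $T_jp=0$.
\item[(c)] If $p$ is a polynomial near the origin and $\K_jp=0$ for all $j\equiv l\pmod2$, then the components of $p$ of degree $l$ vanish.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The mean over $\eta$ of $Y(\cos\varphi\,\omega+\sin\varphi\,\eta)$ is $P_l(\cos\varphi)Y(\omega)$, where $P_l$ is the Legendre polynomial. So, for $p=gY$ and $b\ne0$,
\[
\int F(b,t)\,d\eta=Y(\omega)\int_\R g(r)\,P_l\Big(\frac{b\sin t+s\cos t}{r}\Big)\,ds,\qquad r^2=b^2+s^2 .
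\]
This proves the first assertion. Now evaluate this expression at $t=0$ if $l$ is even, and its $t$ derivative at $t=0$ if $l$ is odd. For $b>0$ the result is
\begin{equation}\label{abel}
2Y(\omega)\int_b^\infty g(r)\,H_l(b/r)\,dr,
\end{equation}
where
\[
H_l(v)=\frac{P_l(\sqrt{1-v^2})}{\sqrt{1-v^2}}\quad(l\text{ even}),\qquad
H_l(v)=-\frac d{dv}P_l(\sqrt{1-v^2})\quad(l\text{ odd}).
\]
The quadratic transformation and Euler's transformation of the hypergeometric function give
\[
P_l(\sqrt{1-v^2})={}_2F_1\big(-\tfrac l2,\tfrac{l+1}2;1;v^2\big)
=\sqrt{1-v^2}\;{}_2F_1\big(1+\tfrac l2,\tfrac{1-l}2;1;v^2\big).
\]
The first series has no zero coefficient when $l$ is odd, and the second has none when $l$ is even. So the coefficient of $v^j$ in $H_l$ is nonzero whenever $j\equiv l$. Expanding (\ref{abel}) at $b=0$ finishes the proof.

(b) By (a) and orthogonality, we may assume $p=gY$ with $l\equiv j$. The Fourier transform of $p$ has the form $\tilde g(|\xi|)Y(\xi/|\xi|)$, and the Fourier slice theorem gives
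\[
T_jp(\omega,\eta)=\frac{1}{4\pi^2j!}\int_{\omega^\perp}(i\eta\cdot\xi)^j\,\hat p(\xi)\,d\xi
=\Big(\int_0^\infty\tilde g(r)\,r^{j+1}dr\Big)\,\Theta(\omega,\eta),
\]
where $\Theta$ does not depend on $g$. So $\K_jp$ is the same scalar times a function independent of $g$, and by (a) that function is not zero. If $\K_jp=0$, the scalar vanishes, and hence so does $T_jp$.

(c) Let $p$ equal the polynomial $\Pi$ near the origin, and let $gY$ and $g_0Y$ be the corresponding components of $p$ and $\Pi$. Take a radial $\zeta\in C_c^\infty(\R^3)$ equal to $1$ near the origin. By scaling,
\[
\K_j\big(\zeta(\cdot/\lambda)g_0Y\big)=O(\lambda^{\deg\Pi+1-j})\qquad(\lambda\to\infty).
\]
Apply (a) to $(g-\zeta(\cdot/\lambda)g_0)Y$ and let $\lambda\to\infty$. We obtain
\[
\int_0^\infty(g-g_0)\,r^{-j}\,dr=0\qquad\text{for all } j\equiv l \text{ with } j>\deg\Pi+1 .
\]
Since $g-g_0$ vanishes near $0$, the Weierstrass theorem in the bounded variable $r^{-2}$ gives $g=g_0$. A compactly supported polynomial is zero, so $g=0$.
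\end{proof}

\subsection{The first echo}\label{sub:first}

Let $q_1,q_2$ be as in Theorem \ref{thm:main} and put $p=q_2-q_1$. We first show that $p$ is flat on $S$. Let $u_1,u_2$ be the total waves. By (\ref{LS}) and the symmetry of $R_0$,
\begin{equation}\label{aless}
0=A_{q_2}-A_{q_1}=\int p\,u_1u_2\,dx .
\end{equation}
By meromorphic continuation, this also holds at $k=i\kappa$ with $\kappa$ large. Write $u_j=e^{-\kappa x\cdot\omega}\tilde u_j$. Then
\[
\tilde u_j(x)=1-\int_B\frac{e^{-\kappa(|x-y|-(x-y)\cdot\omega)}}{4\pi|x-y|}\,q_j(y)\,\tilde u_j(y)\,dy .
\]
By dominated convergence, the norm of this integral operator on $L^\infty(B)$ tends to $0$. So $\tilde u_j\to1$ uniformly on $B$ as $\kappa\to\infty$.

Suppose $p$ is not flat on $S$. Then $p=(1-|x|)^i\,\tilde p$ on $B$ for some $i\ge0$, where $\tilde p$ is continuous and $\tilde p(-\omega)\neq0$ for some $\omega\in S$. The measures $(1-|x|)^ie^{-2\kappa x\cdot\omega}dx$ on $B$, normalized to have mass $1$, converge weakly to the point mass at $-\omega$. So (\ref{aless}) gives $\tilde p(-\omega)=0$, a contradiction.

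Thus $p\in{\cal C}$, and Proposition \ref{prop:identity} applies.

\subsection{The proof of Theorem \ref{thm:main}}

(a) Take $\alpha=\pi-h$, where $h=\pi/d$ and $d\to\infty$ through the powers of $2$. Then $b=\sin(h/2)$. We claim that, if $\varphi$ is smooth and $\varphi(t+\pi)=-\varphi(t)$, then
\begin{equation}\label{boole}
\sum_{j=0}^d\varphi(j\alpha)=\frac h2\,\varphi'(0)+O\big(h^2\|\varphi\|_{C^3}\big).
\end{equation}
Indeed, put $\psi(t)=\varphi(-t)$ and $\Gamma=\frac12\psi-\frac h4\psi'$. Then $\varphi(j\alpha)=(-1)^j\psi(jh)$, and Taylor's formula gives $\psi(t)=\Gamma(t)+\Gamma(t+h)+O(h^3\|\varphi\|_{C^3})$. The terms with $j<d$ telescope. Since $d$ is even, the whole sum is $\Gamma(0)-\Gamma(\pi)+\psi(\pi)=\frac h2\varphi'(0)$, up to the stated error.

Apply (\ref{boole}) to $\varphi=\beta^o(\cdot+\alpha/2)$ and remove the term $j=d$, which is $-\beta^o(\alpha/2)$. This gives $\log\rho=\beta^o(\pi/2)+O(h)$. Hence, uniformly in $\eta$,
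\begin{equation}\label{rho}
\rho\to\big(f(\omega)/f(-\omega)\big)^{1/2}.
\end{equation}
The limit is positive and \emph{does not depend on $\eta$}.

We now prove that $T_jp=0$ for all $j$. Let $i\ge0$, and suppose that this is known for $0\le j\le2i-2$. Set $F_{-1}=0$ and $\K_{-1}=0$. By parity in $b$,
\[
F^e(b,0)=b^{2i}F_{2i}(0)+O(b^{2i+2}),\qquad F^o(b,\cdot)=b^{2i-1}F_{2i-1}+O(b^{2i+1}),
\]
the second expansion holding in $C^3$. Since $h/2=b+O(b^3)$, formula (\ref{boole}) gives
\[
G=b^{2i}\big(F_{2i}(0)+F_{2i-1}'(0)\big)+O(b^{2i+1}).
\]
Divide (\ref{iden}) by $b^{2i}$, let $d\to\infty$, and use (\ref{rho}). We find
\[
\K_{2i}p+\K_{2i-1}p=0\quad\text{on } S .
\]
The first term is even and the second is odd, so both vanish. Proposition \ref{prop:moments}(b) gives $T_{2i}p=0$ and, for $i\ge1$, $T_{2i-1}p=0$. This completes the induction.

So $\K_jp=0$ for every $j$. Since $p$ is a polynomial near the origin, Proposition \ref{prop:moments}(c) gives $p=0$.

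\medskip
(b) If $f$ is even on $S$, then $\rho=1$. Replacing $(\omega,\eta)$ by $(-\omega,-\eta)$ preserves $F^e$ and changes the sign of $F^o$. Adding (\ref{iden}) for $\omega$ and $-\omega$ therefore gives $\int F^e(b,0)\,d\eta=0$. Dyadic angles are dense, so this holds for all $b\in(0,1)$.

By (\ref{abel}), each component $gY$ of even degree $l$ satisfies $\int_b^1g(r)H_l(b/r)\,dr=0$. Multiply by $b^{z-1}$, with $z>0$, and integrate in $b$:
\[
\int_0^1g(r)\,r^z\,dr\;\int_0^1H_l(v)\,v^{z-1}\,dv=0 .
\]
Since $H_l(0)=1$, the second factor is nonzero for small $z$. The first factor is analytic in $z$, so it vanishes for all $z>0$, and $g=0$. Thus $p$ is odd. \qed

\section{Proof of Theorem \ref{thm:smooth}}

(a) Suppose $A_{q_0+q_1}=A_{q_0+q_2}$ with $q_1,q_2\in{\cal C}$, and put $p=q_2-q_1$. Translations and dilations preserve equality of backscattering amplitudes. So we may change coordinates to make the reference ball the unit ball. Then $q_0+q_1$ has a jump of order $0$ with $f$ constant on $S$. The support of $p$ lies outside the unit ball, in an open half space bounded by a plane through the origin.

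Apply Theorem \ref{thm:echo} with $\alpha=\pi-\pi/d$ and $m=d$. Only the two exterior parts of $\gamma_m$ can meet the support of $p$. They lie on the half lines $\{\pm b\eta+s\omega:s<0\}$, so
\[
\int\!\int_{-\infty}^0p(b\eta+s\omega)\,ds\,d\eta=0 .
\]
Adding the same identity for $-\omega$ gives $\int F(b,0)\,d\eta=0$. This smooth function of $b$ vanishes along a sequence tending to $0$, so all its Taylor coefficients at $0$ vanish. That is, $\K_{j}p=0$ for every even $j$. By Proposition \ref{prop:moments}(c), $p$ is odd. An odd function supported in such a half space is zero.

\medskip
(b) The pairs $(q_1,q_2)$ of distinct elements of ${\cal F}$ form a countable union of compact sets $K$. For each of these, let ${\cal U}_K$ be the set of real $q_0\in L^\infty(B)$ such that $A_{q_0+q_1}\ne A_{q_0+q_2}$ for all $(q_1,q_2)\in K$. It is open in $L^\infty(B)$, because the amplitude is continuous in the potential and $K$ is compact.

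Let $q_0\in{\cal C}$, $\nu\ge1$ and $\epsilon>0$. By Theorem \ref{thm:main}(a), the function $q_0+\epsilon(1-|x|^2)_+^\nu$ belongs to ${\cal U}_K$. It is a limit in $C^{\nu-1}$ of elements of ${\cal C}$, as one sees by dilating and mollifying, and these eventually lie in ${\cal U}_K$. Since $\nu$ and $\epsilon$ are arbitrary, ${\cal U}_K\cap{\cal C}$ is dense as well as open in ${\cal C}$. Baire's theorem completes the proof. \qed

\section{Appendix}

\subsection{The reflection coefficient}

\begin{lemma}\label{lem:refl}
If $q$ has a jump of order $\nu$ across $S$, then
\[
\N_+^{q^-}-\N_+^{q^+}=\nu!\,f\,(2ik\sigma)^{-\nu-1}+\text{lower order terms}.
\]
\end{lemma}

\begin{proof}
Let $e^{ik\phi_+}\sum k^{-j}a_j^\pm$ be the waves for $q^\pm$ with the same boundary amplitude $a$, which we may take independent of $k$. Put $D_j=a_j^--a_j^+$ and ${\cal T}=\nabla\phi_+\cdot\nabla+\frac12\Delta\phi_+$. The transport equations give $D_0=0$ and, for $j\ge1$,
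\[
2i\,{\cal T}D_j=-\Delta D_{j-1}+q^-D_{j-1}+(q^--q^+)\,a^+_{j-1},\qquad D_j|_S=0 .
\]
With $t=|x|-1$ we have $q^--q^+=(-t)^\nu f$, and the coefficient of $\pa_t$ in ${\cal T}$ equals $\sigma$ on $S$. By induction, $D_j=z_jt^{\nu+2-j}+O(t^{\nu+3-j})$ for $1\le j\le\nu+1$, where
\[
z_1=\frac{(-1)^\nu fa}{2i\sigma(\nu+1)},\qquad z_j=-\frac{\nu+3-j}{2i\sigma}\,z_{j-1}.
\]
So on $S$ we have $\pa_tD_j=0$ for $j\le\nu$, and $\pa_tD_{\nu+1}=z_{\nu+1}=\nu!\,fa\,(2i\sigma)^{-\nu-1}$.
\end{proof}

\subsection{The arrival times}

\begin{lemma}\label{lem:times}
Let $\alpha$ be dyadic and let $\alpha'\in(0,\pi]$ be a rational multiple of $\pi$. If $\sin(\alpha'/2)/\sin(\alpha/2)$ is rational, then $\alpha'=\alpha$.
\end{lemma}

\begin{proof}
Let $z=e^{i\theta}$ be a root of unity of order $r\ge2$, so that $4\sin^2(\theta/2)=(1-z)(1-z^{-1})$. The geometric mean of the Galois conjugates of this number is $\Phi_r(1)^{2/\varphi(r)}$, where $\Phi_r$ is the cyclotomic polynomial and $\varphi$ is Euler's function. Recall that $\Phi_r(1)$ is the prime dividing $r$ if $r$ is a prime power, and is $1$ otherwise. For $\theta=\alpha$ we have $r=2d$, and the mean is $2^{2/d}$.

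Let $r$ be the order of $e^{i\alpha'}$ and put $c=\sin^2(\alpha'/2)/\sin^2(\alpha/2)$. As $c$ is rational, comparing the means gives
\[
c=\Phi_{r}(1)^{2/\varphi(r)}\,2^{-2/d}.
\]
The exponent of $2$ in $c$ is an integer, whereas $0<2/d\le\frac12$. So $r$ is a power of $2$, and $4/r-2/d$ is an integer. This excludes $r=2$ and $r=4$. For $r\ge8$, both fractions lie in $(0,\frac12]$ and must be equal. Hence $c=1$ and $\alpha'=\alpha$.
\end{proof}

\end{document}
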